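\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ql}{\Q_{\ell}}
\newcommand{\bu}{\bullet}
\newcommand{\nd}{\noindent}
\newcommand{\ssp}{\smallskip}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\res}{\operatorname{res}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\title{One-motives and one-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the exact strength of Deligne's conjecture on one-motives,
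taken up to isogeny, in characteristic $p$, where it was known under the
Tate conjecture. It is equivalent to the agreement of homological and
numerical equivalence for one-cycles on smooth projective threefolds over
finite fields. Any solution, however constructed, would make homological
equivalence of one-cycles independent of $\ell$. Without any hypothesis, we
prove the conjecture up to a direct summand which is an Artin motive. The
full conjecture remains open.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\hfill \emph{Der Weg der Ordnung, ging' er auch durch Kr\"ummen,}

\hfill \emph{er ist kein Umweg.}

\hfill F.~Schiller
\medskip

\nd {\bf Introduction.} For a complex variety $V$, P.~Deligne
\cite[10.4.1]{h} singled out the largest part of $H^n(V,\Z(1))$ which comes
from a one-motive, and predicted that this one-motive can be built from $V$
by algebra alone. In characteristic zero the prediction was confirmed by
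N.~Ramachandran \cite{ra} and, up to isogeny, by L.~Barbieri-Viale,
A.~Rosenschon and M.~Saito \cite{brs}. This article is about what remains of
the problem in characteristic $p>0$.

Over a perfect field $k$ there is no lack of a candidate. Barbieri-Viale and
B.~Kahn \cite{bk} attach to every $V$ an isogeny one-motive $P^n(V)$, their
$\mathrm{R}^n\Pic(V)$, together with a map from its $\ell$-adic realization
$$\rho: V_{\ell}P^n(V)\longrightarrow H^n_{et}(V\times\bar k,\Ql(1)).$$
The question is whether $P^n(V)$ really is a part of the cohomology, as it is
over $\C$. We take this as the meaning of Deligne's conjecture in
characteristic $p$.

\begin{conj}\label{dc}
For every perfect field $k$ of characteristic $p$, every separated
$k$-scheme $V$ of finite type and every $n$, the map $\rho$ is injective.
\end{conj}

The corresponding injectivity is the step at which the construction of
\cite[\S 6]{ra} stops. It is proved there for $n\le 2$, and for all $n$ under
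the Tate conjecture for divisors on surfaces over finitely generated fields.
The $\ell$-adic theorem of \cite[\S 17.7]{bk}, which also describes the image
of $\rho$, again depends on the Tate conjecture. P.~Mannisto \cite{ma} treats
the degrees $1$ and $2\dim V-1$ unconditionally.

We show that the obstruction is of a different nature: it concerns curves,
and it belongs to Grothendieck's standard conjectures. For a smooth
projective variety $X$ over an algebraically closed field, consider the
statement\ssp

\nd $D_1(X)$: \emph{every numerically trivial one-cycle on $X$ has zero class
in $\Ql$-cohomology.}

\begin{thm}\label{main}
Fix primes $\ell\neq p$. The following are equivalent.

{\rm (a)} Conjecture {\rm\ref{dc}} holds.

{\rm (b)} The map $\rho$ is injective for $n=3$ and for all projective
threefolds over $\bar\F_p$ whose normalization is smooth.

{\rm (c)} $D_1(X)$ holds for all smooth projective threefolds $X$ over
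$\bar\F_p$.

{\rm (d)} $D_1(X)$ holds for all smooth projective varieties $X$ over all
algebraically closed fields of characteristic $p$.
\end{thm}

The proof has three steps.\ssp

\nd {\bf Step 1.} We attach to $X$ a vector space $\Delta(X)$, which vanishes
exactly when $D_1(X)$ holds, and bound $\Ker(\rho)$ by the cohomology of a
complex of such spaces (Section \ref{kernel}).\ssp

\nd {\bf Step 2.} We realize each $\Delta(X)$ as the kernel of $\rho$ for a
variety obtained by pinching a curve of $X$ onto a line (Section
\ref{pinch}).\ssp

\nd {\bf Step 3.} We reduce $D_1$ to threefolds over finite fields (Section
\ref{reduce}).\ssp

Section \ref{applix} contains three complements. First, $\rho$ is injective in
many cases where the Tate conjecture is unknown, for instance for all motives
built from products of surfaces (\ref{cases}). Second, for arbitrary $V$ the
kernel of $\rho$ is confined to an Artin direct summand of $P^n(V)$
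(\ref{artin}). Third, the difficulty cannot be avoided by a better
definition of the one-motives: any solution for all $\ell$ forces homological
equivalence of one-cycles to be independent of $\ell$ (\ref{indep}).

We have not been able to prove (c). So this article falls short of proving
Conjecture \ref{dc}, and it does not answer N.~Katz's question \cite{ka} on
the independence of $\ell$ beyond the weights $\le 1$ treated in
\cite[\S 7]{ra}. What it does is replace a sufficient condition for the
conjecture by a necessary and sufficient one.\medskip

\begin{small}
\nd {\bf Notation.} The field $k$ is perfect of characteristic $p>0$, with
algebraic closure $\bar k$, and $\ell\ne p$ is a prime. Schemes are separated
and of finite type over $k$; varieties are geometrically integral.

\nd $H^n(V):=H^n_{et}(V\times\bar k,\Ql(1))$. Note the twist.

\nd $\mathcal M:=$ the abelian category of one-motives over $k$ up to isogeny.

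\nd $V_\ell:=$ the $\ell$-adic realization on $\mathcal M$.

\nd $DM:=$ Voevodsky's category of effective geometric motives over $k$ with
rational coefficients.

\nd $NS(X):=$ the N\'eron--Severi group of $X\times\bar k$.

\nd $x\cdot\gamma\in\Ql$ is the value of $x\in H^2(V)$ on a one-cycle $\gamma$
with proper support.
\end{small}

\section{Preliminaries}\label{rev}

We collect the results from the literature that will be used.\ssp

\nd {\bf One-motives.} \cite[\S 10.1]{h}\ssp

An object $[B\xrightarrow{u}G]$ of $\mathcal M$ has a weight filtration whose
graded pieces are a torus, an abelian variety and a lattice, of weights $-2$,
$-1$ and $0$. There are no nonzero morphisms between pure objects of
different weights. The functor $V_\ell$ is exact, and $\dim V_\ell M$ does not
depend on $\ell$.\ssp

\nd {\bf Motives of schemes.}\ssp

Every scheme $V$ has a motive $M(V)\in DM$ \cite[Chapter 5]{ke}. Let
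$\nu:X\to V$ be proper and an isomorphism over the complement of a closed
subscheme $W$, and put $Z=\nu^{-1}(W)$. Then there is a distinguished triangle
\begin{equation}\label{cdh}
M(Z)\to M(X)\oplus M(W)\to M(V)\to M(Z)[1].
\end{equation}
The functors $H^n$ extend to a contravariant cohomological functor on $DM$
\cite{iv}.\ssp

\nd {\bf Picard one-motives.}

\begin{thm}\label{bvk} {\rm (Barbieri-Viale and Kahn) \cite{bk}}
There are a contravariant cohomological functor $K\mapsto P^n(K)$ from $DM$
to $\mathcal M$ and a Galois equivariant morphism of cohomological functors
$\rho:V_\ell P^n(K)\to H^n(K)$ with the following properties for smooth
projective $X$.

{\rm (i)} $P^0(X)$ is a torus, $P^1(X)$ is the Picard variety,
$P^2(X)=[NS(X)/{\rm torsion}\to 0]$, and $P^n(X)=0$ for all other $n$.

{\rm (ii)} The map $\rho$ is bijective for $n=0,1$ and is the cycle class map
for $n=2$.
\end{thm}

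Here $P^n(K)$ is the $n$-th cohomology of the Cartier dual of
$\mathrm{LAlb}(K)$, where $\mathrm{LAlb}$ is left adjoint to the embedding of
$D^b(\mathcal M)$ in $DM$. The map $\rho$ is the $\ell$-adic realization of the
unit of this adjunction. See \cite[0.4--0.6 and \S 17]{bk}.\ssp

\nd {\bf Weight complexes.}

\begin{thm}\label{bon} {\rm (M.~Bondarko) \cite{bo1,bo2}}
For each $K\in DM$ one can choose a bounded complex $K_\bu$ of effective Chow
motives, and a finite Postnikov tower for $K$ built from its terms. For every
contravariant cohomological functor $F$, the tower gives a spectral sequence
\begin{equation}\label{ss}
E_1^{a,b}=F^b(K_a)\Rightarrow F^{a+b}(K),
\end{equation}
natural in $F$. If $K$ lies in the thick subcategory generated by a family of
smooth projective varieties, the $K_a$ may be taken to be direct summands of
finite sums of motives of members of the family.
\end{thm}

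For $F=H$, the sequence (\ref{ss}) degenerates at $E_2$. Indeed, the tower
descends to the perfection of a finitely generated field, and the $b$-th row
is then pure of weight $b-2$ by \cite{weil2}.\ssp

\nd {\bf Moving one-cycles.}\ssp

In the next two lemmas $k=\bar k$, and $X$ is a smooth projective variety of
dimension $d\ge 3$. Both are standard.

\begin{lem}\label{smooth}
Let $\gamma$ be a one-cycle on $X$. There is a composite $\pi:X'\to X$ of
blow-ups of points such that $\pi^*\gamma$ is rationally equivalent to a cycle
with smooth support. The cycle $\pi^*\gamma$ is numerically {\rm(}resp.
homologically{\rm)} trivial if and only if $\gamma$ is.
\end{lem}

\begin{proof}
Blow up points until the strict transform $Z'$ of the support of $\gamma$ is
smooth. At the $j$-th step, the pull-back of a curve differs from its strict
transform by a multiple of the class of a line in the exceptional divisor
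$E_j\cong\PP^{d-1}$.

Since $d-1\ge 2$, we may choose a line $\lambda_j\subset E_j$ which avoids the
images of all later centres and the finitely many points where the strict
transform of the support meets $E_j$. The $\lambda_j$ lift isomorphically to
$X'$, where they are disjoint from one another and from $Z'$. So $\pi^*\gamma$
is represented on the smooth curve $Z'\sqcup\coprod_j\lambda_j$. The last
assertion follows from the projection formula and $\pi_*\pi^*=1$.
\end{proof}

\begin{lem}\label{bertini}
Let $Z\subset X$ be a smooth, possibly disconnected, curve. A general
hypersurface section $Y\supset Z$ of sufficiently large degree is smooth and
connected. If $d\ge 4$, the restriction $\Pic(X)\to\Pic(Y)$ is bijective.
\end{lem}

\begin{proof}
As $2\dim Z<d$, smoothness is the Bertini theorem of \cite{ak}; an ample
divisor is connected. By the Grothendieck--Lefschetz theorem
\cite[IV, Theorem 3.1]{ha}, the last assertion holds as soon as
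$H^i(Y,\OO_Y(-mY))=0$ for $i=1,2$ and all $m\ge 1$. This group lies in an exact
sequence between $H^i(X,\OO(-mY))$ and $H^{i+1}(X,\OO(-(m+1)Y))$. Since
$i+1<d$, both vanish when $Y$ has large degree, by Serre duality and Serre
vanishing.
\end{proof}

\section{The kernel of the \'etale realization}\label{kernel}

\nd {\bf The defect.}\ssp

Let $X$ be smooth and projective. We use two subspaces of $H^2(X)$:
\begin{eqnarray*}
N(X)&:=&NS(X)\otimes\Ql,\\
A(X)&:=&\{x \mid x\cdot C=0 \text{ for every curve } C\subset X\times\bar k\}.
\end{eqnarray*}
A morphism of Chow motives $M(Y)\to M(X)$ carries divisor classes on $X$ to
divisor classes on $Y$, and one-cycles on $Y$ to one-cycles on $X$. So $N$ and
$A$ are subfunctors of $H^2$ on the category of effective Chow motives.

A numerically trivial divisor is torsion in $NS(X)$. Hence the degrees on a
suitable finite set of curves embed $NS(X)\otimes\Q$ in some $\Q^r$, and so
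they embed $N(X)$ in $\Ql^r$. Therefore $N\cap A=0$.

\begin{defn}
The \emph{defect} is the functor $\Delta:=H^2/(N\oplus A)$ on effective Chow
motives.
\end{defn}

\begin{lem}\label{defect}
The space $\Delta(X)$ is dual to the $\Ql$-span of the classes of the
numerically trivial one-cycles on $X\times\bar k$. In particular,
$\Delta(X)=0$ if and only if $D_1(X\times\bar k)$ holds.
\end{lem}

\begin{proof}
Let $\mathcal Z$ be the $\Q$-vector space of one-cycles, and $\mathcal Z_0$ the
subspace of numerically trivial ones. By Poincar\'e duality, a one-cycle has
zero class exactly when it defines the zero linear form on $H^2(X)$.

By the definition of $A$, the dual of $H^2(X)/A(X)$ is the image of
$\mathcal Z\otimes\Ql$ in $H^2(X)^\vee$. The dual of $\Delta(X)$ consists of the
forms in this image which vanish on $N(X)$. Now $\mathcal Z_0$ is the kernel of
the $\Q$-linear map $\mathcal Z\to(NS(X)\otimes\Q)^\vee$. So the kernel of
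$\mathcal Z\otimes\Ql\to N(X)^\vee$ is $\mathcal Z_0\otimes\Ql$, as required.
\end{proof}

\nd {\bf A bound for the kernel.}

\begin{thm}\label{bound}
Let $K\in DM$ have weight complex $K_\bu$. The kernel of
$\rho:V_\ell P^n(K)\to H^n(K)$ meets $V_\ell W_{-1}P^n(K)$ trivially, and it is
isomorphic to a subquotient of the cohomology of the complex $\Delta(K_\bu)$ in
degree $n-3$.
\end{thm}

\begin{proof}
Write $h^a$ for the cohomology of a complex in degree $a$. In the sequence
(\ref{ss}) for $F=P$, only the rows $b=0,1,2$ are nonzero, and the $b$-th row
is pure of weight $b-2$. So this sequence degenerates at $E_2$, and the
filtration on its abutment is the weight filtration of $P^n(K)$.

Apply $V_\ell$, and map by $\rho$ to the sequence for $F=H$, which also
degenerates at $E_2$. By (\ref{bvk}(ii)), the map is bijective on the rows
$b=0,1$. Hence $\rho$ identifies $V_\ell W_{-1}P^n(K)$ with the step of the
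filtration of $H^n(K)$ formed by these two rows. This proves the first
assertion. It also identifies $\Ker(\rho)$ with the kernel of the map on the
row $b=2$, namely
\begin{equation}\label{row}
h^{n-2}(N(K_\bu))\longrightarrow h^{n-2}(H^2(K_\bu)).
\end{equation}

Consider the exact sequence of complexes
$$0\to N(K_\bu)\oplus A(K_\bu)\to H^2(K_\bu)\to\Delta(K_\bu)\to 0.$$
It shows that the kernel of
$$h^{n-2}(N(K_\bu))\oplus h^{n-2}(A(K_\bu))\longrightarrow h^{n-2}(H^2(K_\bu))$$
is a quotient of $h^{n-3}(\Delta(K_\bu))$. This kernel contains the kernel of
(\ref{row}).
\end{proof}

\begin{rem}
In \cite[\S 6]{ra}, the Tate conjecture serves to recognize $N$ inside $H^2$
as a space of Galois invariants. The proof above needs only a functorial
complement to $N$. There is just one candidate for it: a functorial
complement vanishes on curves, where $N=H^2$, and so it is contained in
$A$.\qed
\end{rem}

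\section{Pinched varieties}\label{pinch}

In this section $k=\bar k$. Let $X\subset\PP^m$ be a smooth projective variety
of dimension $\ge 2$, and let $Z\subset X$ be a reduced curve with $r$
irreducible components.\ssp

\nd {\bf Construction of $X_\phi$.}\ssp

Choose two linear forms with no common zero on $Z$. They define a morphism
$\phi:Z\to\PP^1$ with $\phi^*\OO(1)=\OO_Z(1)$, which is therefore finite and
surjective. By D.~Ferrand \cite[Th\'eor\`eme 5.4]{fe}, there is a push-out square
of schemes
$$
\begin{CD}
Z @>>> X\\
@V{\phi}VV @VV{\nu}V\\
\PP^1 @>>> X_\phi .
\end{CD}
$$
The square is cartesian, the lower map is a closed immersion, and $\nu$ is
finite and an isomorphism over $X_\phi-\PP^1$.

As $\OO_{\PP^1}\to\phi_*\OO_Z$ is injective, $\OO_{X_\phi}$ is a subring of
$\nu_*\OO_X$. Thus $X_\phi$ is a proper variety with normalization $X$. The
sheaves $\OO_X(1)$ and $\OO_{\PP^1}(1)$ glue to an invertible sheaf on $X_\phi$
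\cite[Th\'eor\`eme 2.2]{fe}. It is ample, because its pull-back under the finite
surjection $\nu$ is ample. So $X_\phi$ is projective.\ssp

\nd {\bf The one-motive $P^3(X_\phi)$.}\ssp

Write $\res:H^2(X)\to H^2(Z)=\Ql^r$ for the restriction map.

\begin{thm}\label{realize}
The kernel of $\rho:V_\ell P^3(X_\phi)\to H^3(X_\phi)$ is isomorphic to
$$\res H^2(X)/\res N(X).$$
For a suitable choice of $Z$, it is isomorphic to $\Delta(X)$.
\end{thm}

\begin{proof}
Apply (\ref{cdh}) to the normalization $\tilde Z\to Z$. Since $P^n$ and $H^n$
vanish on finite schemes for $n>0$, we get $P^2(Z)=P^2(\tilde Z)$ and
$H^2(Z)=H^2(\tilde Z)$. Hence $\rho$ is bijective for $Z$ in degree two.

Now apply (\ref{cdh}) to $\nu$. Since $P^3(X)=P^3(\PP^1)=0$, we obtain a
commutative diagram with exact rows
$$
\begin{CD}
N(X)\oplus H^2(\PP^1) @>>> H^2(Z) @>>> V_\ell P^3(X_\phi) @>>> 0\\
@VVV @| @VV{\rho}V @.\\
H^2(X)\oplus H^2(\PP^1) @>>> H^2(Z) @>>> H^3(X_\phi) @>>> H^3(X).
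\end{CD}
$$
The image of $H^2(\PP^1)$ in $H^2(Z)$ is spanned by the class of $\OO_Z(1)$,
which lies in $\res N(X)$. The first assertion follows.

Choose $Z$ so that its components span the same subspace of $H^2(X)^\vee$ as
all the curves of $X$. Then $\Ker(\res)=A(X)$, and the quotient above is
$\Delta(X)$.
\end{proof}

\section{Reduction to threefolds over finite fields}\label{reduce}

\nd {\bf Lowering the dimension.}

\begin{prop}\label{dim}
Let $k=\bar k$. If $D_1$ holds for all smooth projective threefolds over $k$,
it holds for all smooth projective varieties over $k$.
\end{prop}

\begin{proof}
It is clear for curves. It holds for surfaces, because a numerically trivial
divisor is torsion in the N\'eron--Severi group.

Let $\dim X\ge 4$, and let $\gamma$ be a numerically trivial one-cycle on $X$.
By (\ref{smooth}), we may assume that $\gamma$ has smooth support. By
(\ref{bertini}), this support lies on a smooth hypersurface section $Y$ with
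$\Pic(Y)=\Pic(X)$. So $\gamma$ is numerically trivial as a cycle on $Y$. By
induction on the dimension, its class on $Y$ is zero. Its class on $X$ is the
image of this class under the Gysin map, so it is zero as well.
\end{proof}

\nd {\bf Descending to finite fields.}\ssp

One cannot simply specialize. The Picard number may jump at every closed
point, and a specialization of a numerically trivial one-cycle is not known to
be numerically trivial on its fibre. It is, however, numerically trivial on
the total space.

\begin{prop}\label{field}
If $D_1$ holds for all smooth projective varieties over $\bar\F_p$, it holds
over every algebraically closed field of characteristic $p$.
\end{prop}

\begin{proof}
Let $\gamma$ be a numerically trivial one-cycle on $X$. Spreading out gives a
smooth variety $S$ over $\bar\F_p$, a smooth projective morphism
$f:\mathcal X\to S$ with connected fibres, and a combination $\Gamma$ of relative
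curves which are proper and flat over $S$, such that $(X,\gamma)$ is a base
change of the generic fibre of $(\mathcal X,\Gamma)$. Fix $s\in S(\bar\F_p)$,
with fibre $(X_s,\gamma_s)$.

The cycle $\Gamma$ defines a morphism of lisse sheaves $R^2f_*\Ql(1)\to\Ql$. Its
stalk at $s$ is the $\pi_1(S,s)$-invariant linear form
$$\lambda:H^2(X_s)\to\Ql,\qquad x\mapsto x\cdot\gamma_s .$$
It suffices to show that $\lambda=0$.\ssp

\nd {\bf Step 1.} \emph{A numerically trivial cycle over $\bar\F_p$.}\ssp

By A.~J.~de Jong \cite[Theorem 4.1]{dj}, there are a smooth projective variety
$\mathcal Y$ over $\bar\F_p$, a dense open subset $U\subset\mathcal Y$, and a
proper, surjective, generically finite morphism $g:U\to\mathcal X$.

Since $U$ and $\mathcal X$ are smooth, the one-cycle $\gamma_s$ on $\mathcal X$ has
a refined pull-back $\delta=g^!\gamma_s$ \cite[\S 8.1]{fu}. It is a class of
one-cycles on the proper scheme $g^{-1}(X_s)$, and so defines one on
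$\mathcal Y$. The projection formula gives
\begin{equation}\label{proj}
y\cdot\delta=g_*(y|_U)\cdot\gamma_s\qquad (y\in H^2(\mathcal Y)).
\end{equation}

If $y$ is the class of a divisor, then $g_*(y|_U)$ is the class of an
invertible sheaf on $\mathcal X$. Degrees are constant in proper flat families
of curves, so its degree on $\gamma_s$ equals its degree on $\gamma$, which is
zero. Thus $\delta$ is numerically trivial on $\mathcal Y$. By
$D_1(\mathcal Y)$, both sides of (\ref{proj}) vanish for all $y$. In other
words, $\lambda$ kills the image of the composite
\begin{equation}\label{comp}
H^2(\mathcal Y)\to H^2(U)\xrightarrow{g_*}H^2(\mathcal X)\to H^2(X_s).
\end{equation}

\nd {\bf Step 2.} \emph{The image of {\rm(\ref{comp})} is
$I:=H^2(X_s)^{\pi_1(S,s)}$.}\ssp

By the hard Lefschetz theorem \cite[4.1.1]{weil2} and the degeneration
criterion of \cite{deg}, the Leray spectral sequence of $f$ degenerates. So
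$H^2(\mathcal X)$ maps onto $I$. The map $g_*$ is surjective, since $g_*g^*$ is
multiplication by $\deg g$. Hence $H^2(U)$ maps onto $I$.

All our data descend to a finite field. The space $I$ is pure of weight $0$ for
Frobenius. The cokernel of $H^2(\mathcal Y)\to H^2(U)$ embeds in the cohomology
with supports $H^3_{\mathcal Y-U}(\mathcal Y,\Ql(1))$. By duality and
\cite[3.3.4]{weil2}, the latter has weights $\ge 1$. So the cokernel has no
nonzero quotient in common with $I$, and $H^2(\mathcal Y)$ already maps onto
$I$.\ssp

\nd {\bf Step 3.} \emph{Conclusion.}\ssp

The representation of $\pi_1(S,s)$ on $H^2(X_s)$ is semisimple
\cite[3.4.13]{weil2}. An invariant linear form on it is therefore determined
by its restriction to $I$. By Steps 1 and 2, this restriction is zero for
$\lambda$. So $\lambda=0$.
\end{proof}

\nd {\bf Proof of Theorem \ref{main}.}\ssp

Statement (b) is a special case of (a). If (b) holds, then (\ref{realize})
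gives $\Delta(X)=0$ for every smooth projective threefold $X$ over $\bar\F_p$;
this is (c), by (\ref{defect}). Propositions \ref{dim} and \ref{field} show
that (c) implies (d). If (d) holds, then $\Delta$ vanishes on all effective
Chow motives by (\ref{defect}), and (\ref{bound}) gives (a).\qed

\section{Applications and related results}\label{applix}

\nd {\bf Related work.}\ssp

R.~van Dobben de Bruyn \cite{vd} has shown that the independence of $\ell$ of
the Betti numbers of all varieties is equivalent to the independence of $\ell$
of homological equivalence. Theorem \ref{indep} below is in the same spirit,
and the idea of reading cycle classes from the cohomology of an auxiliary
variety is his. Proposition \ref{field} is the counterpart for one-cycles of
the reduction of the Tate conjecture for divisors to finite fields, due to
E.~Ambrosi \cite{am}; Step 2 of its proof is Deligne's theorem on global
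invariant cycles.\ssp

\nd {\bf Unconditional cases.}

\begin{cor}\label{cases}
The map $\rho$ is injective for every $K$ in the thick subcategory of $DM$
generated by the smooth projective varieties which satisfy the Lefschetz
standard conjecture. These include all products of curves, surfaces, abelian
varieties and complete intersections.
\end{cor}

\begin{proof}
By (\ref{bon}), (\ref{defect}) and (\ref{bound}), it is enough to check
$D_1(X)$ for such a variety $X$ over $\bar k$, of dimension $d\ge 2$ and with
ample class $h$. The Lefschetz standard conjecture writes the class of a
one-cycle $\gamma$ as $h^{d-2}D$, with $D\in NS(X)\otimes\Q$. By the Hodge index
theorem, the form $h^{d-2}DD'$ is nondegenerate on $NS(X)\otimes\Q$. So $D=0$
if $\gamma$ is numerically trivial. For the list of examples, see \cite{kl}.
\end{proof}

The hypothesis of \cite[\S 6]{ra} is the Tate conjecture for surfaces, so this
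is new even for a simplicial scheme all of whose terms are smooth projective
surfaces.\ssp

\nd {\bf The conjecture up to an Artin motive.}\ssp

Let $M=[B\xrightarrow{u}G]$ be a one-motive, and let $B_0$ be the subgroup of
those $b\in B$ for which $u(b)$ is torsion. The largest subobject of weight
zero of $M$ in $\mathcal M$ is $M_0=[B_0\to 0]$. The Galois action on
$B\otimes\Q$ is semisimple, so $M_0$ is a direct summand of $M$.

\begin{thm}\label{artin}
Let $k$ be the perfection of a finitely generated field. For all $V$, $n$ and
$\ell\neq p$, the kernel of $\rho$ is contained in $V_\ell P^n(V)_0$. Thus $\rho$
is injective on every complement to $P^n(V)_0$.
\end{thm}

\begin{proof}
Represent $P^n(V)$ by $M=[B\xrightarrow{u}G]$. By (\ref{bound}), $\Ker(\rho)$ is
a Galois submodule of $V_\ell M$ which embeds in $B\otimes\Ql$.

Choose a finitely generated subfield $F\subset\bar k$ over which $M$ is defined,
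$B$ is constant and the torus of $G$ is split, and whose perfection is a finite
extension of $k$. Then $\Ker(\rho)$ is fixed by the Galois group of $F$. The
image in $B\otimes\Ql$ of a fixed vector is killed by the boundary map
$$B\otimes\Ql\xrightarrow{u}G(F)\otimes\Ql\xrightarrow{\kappa}H^1(F,V_\ell G),$$
where $\kappa$ is the Kummer map.

We claim that $\kappa$ is injective; compare \cite[\S 4]{ja}. The group
$F^\times$ is the product of a finite group and a free abelian group. The
$F$-points of the abelian quotient of $G$ form a finitely generated group, by
the Mordell--Weil--N\'eron theorem. So $G(F)$ has a free abelian subgroup of
finite index. It follows that $G(F)\otimes\Ql$ embeds in
$(\varprojlim G(F)/\ell^iG(F))\otimes\Q$, and this embeds in $H^1(F,V_\ell G)$.

So the image in $B\otimes\Ql$ of a fixed vector lies in $B_0\otimes\Ql$. After
subtracting an element of $V_\ell M_0$, we are left with a fixed vector of
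$V_\ell G$. This is zero, because $G(F)$ has finite torsion.
\end{proof}

\nd {\bf Independence of the prime $\ell$.}\ssp

One might hope to escape Theorem \ref{main} by replacing $P^n$ with a smaller
functor. We test this on the pinched projective spaces $\PP^m_\phi$ of Section
\ref{pinch}. By the diagram in the proof of (\ref{realize}), one has
$$H^3(\PP^m_\phi)=H^2(Z)/\Ql h,$$
where $h$ is the class of $\OO_Z(1)$. Over $\C$ this group is of Hodge type
$(0,0)$, so that Deligne's one-motive accounts for all of it.

\begin{thm}\label{indep}
Let $k=\bar k$. Suppose given a contravariant functor $L$ from projective
varieties to $\mathcal M$ and, for every $\ell\ne p$, natural injections
$V_\ell L(V)\to H^3(V)$ which are bijective for the varieties $\PP^m_\phi$.
Then, for every smooth projective variety $X$:

{\rm (i)} the dimension of the $\Ql$-span of the classes of any finite set of
irreducible curves on $X$ is independent of $\ell$;

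{\rm (ii)} $\ell$-adic homological equivalence for one-cycles on $X$ is
independent of $\ell$.
\end{thm}

\begin{proof}
Both statements are known when $\dim X\le 2$, so let $\dim X\ge 3$.

(i) Let $Z$ be the union of the curves, and $d_\ell$ the dimension in question;
thus $d_\ell=\dim\res H^2(X)$. Embed $X$ in $\PP^m$ and choose $\phi$ as in
Section \ref{pinch}. The universal property of the push-out gives a morphism
$j:X_\phi\to\PP^m_\phi$. The exact sequences in the proof of (\ref{realize}) are
natural with respect to $j$, so
$$\Ker\big(j^*:H^3(\PP^m_\phi)\to H^3(X_\phi)\big)=\res H^2(X)/\Ql h .$$
By the hypotheses on $L$ and the exactness of $V_\ell$, the left side is
$V_\ell\Ker(L(j))$. Hence $d_\ell-1=\dim V_\ell\Ker(L(j))$, which is independent
of $\ell$.

(ii) Let $\gamma$ have zero class for one prime $\ell_0$. By (\ref{smooth}) and
repeated use of (\ref{bertini}), we may assume that $\gamma$ lies on a smooth
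surface $Y\subset X$. On $Y$ it is linearly equivalent to a difference $C-C'$ of
two distinct smooth irreducible very ample curves.

As $\gamma$ is numerically trivial on $X$, the curves $C$ and $C'$ have the same
nonzero degree. So, for each $\ell$, their classes on $X$ are equal if and only
if they span a line. They span a line for $\ell_0$, hence for every $\ell$ by
(i).
\end{proof}

\begin{thebibliography}{99}

\bibitem{ak} A.~Altman and S.~Kleiman, \emph{Bertini theorems for hypersurface
sections containing a subscheme}, Comm. Algebra \textbf{7} (1979), 775--790.

\bibitem{am} E.~Ambrosi, \emph{A note on the behaviour of the Tate conjecture
under finitely generated field extensions}, Pure Appl. Math. Q. \textbf{14}
(2018), 515--527.

\bibitem{bk} L.~Barbieri-Viale and B.~Kahn, \emph{On the derived category of
1-motives}, Ast\'erisque \textbf{381} (2016); numbering as in arXiv:1009.1900.

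\bibitem{brs} L.~Barbieri-Viale, A.~Rosenschon and M.~Saito, \emph{Deligne's
conjecture on 1-motives}, Ann. of Math. (2) \textbf{158} (2003), 593--633.

\bibitem{bo1} M.~Bondarko, \emph{Weight structures vs. $t$-structures; weight
filtrations, spectral sequences, and complexes (for motives and in general)},
J. K-Theory \textbf{6} (2010), 387--504.

\bibitem{bo2} M.~Bondarko, \emph{$\Z[1/p]$-motivic resolution of
singularities}, Compos. Math. \textbf{147} (2011), 1434--1446.

\bibitem{deg} P.~Deligne, \emph{Th\'eor\`eme de Lefschetz et crit\`eres de
d\'eg\'en\'erescence de suites spectrales}, Publ. Math. IH\'ES \textbf{35} (1968),
107--126.

\bibitem{h} P.~Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES
\textbf{44} (1974), 5--77.

\bibitem{weil2} P.~Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES
\textbf{52} (1980), 137--252.

\bibitem{vd} R.~van Dobben de Bruyn, \emph{The equivalence of several
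conjectures on independence of $\ell$}, \'Epijournal G\'eom. Alg\'ebrique
\textbf{4} (2020).

\bibitem{fe} D.~Ferrand, \emph{Conducteur, descente et pincement}, Bull. Soc.
Math. France \textbf{131} (2003), 553--585.

\bibitem{fu} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{ha} R.~Hartshorne, \emph{Ample subvarieties of algebraic varieties},
Lecture Notes in Math. \textbf{156}, Springer, 1970.

\bibitem{iv} F.~Ivorra, \emph{R\'ealisation $\ell$-adique des motifs triangul\'es
g\'eom\'etriques I}, Doc. Math. \textbf{12} (2007), 607--671.

\bibitem{ja} U.~Jannsen, \emph{Mixed motives, motivic cohomology, and
Ext-groups}, Proc. ICM (Z\"urich, 1994), Birkh\"auser, 1995, 667--679.

\bibitem{dj} A.~J.~de Jong, \emph{Smoothness, semi-stability and alterations},
Publ. Math. IH\'ES \textbf{83} (1996), 51--93.

\bibitem{ka} N.~Katz, \emph{Review of $\ell$-adic cohomology}, Motives (Seattle,
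1991), Proc. Sympos. Pure Math. \textbf{55}, Part 1, 1994, 21--30.

\bibitem{ke} S.~Kelly, \emph{Voevodsky motives and $l$dh-descent}, Ast\'erisque
\textbf{391} (2017).

\bibitem{kl} S.~Kleiman, \emph{Algebraic cycles and the Weil conjectures}, Dix
expos\'es sur la cohomologie des sch\'emas, North-Holland, 1968, 359--386.

\bibitem{ma} P.~Mannisto, \emph{Albanese and Picard 1-motives in positive
characteristic}, arXiv:1308.0472.

\bibitem{ra} N.~Ramachandran, \emph{One-motives and a conjecture of Deligne},
J. Algebraic Geom. \textbf{13} (2004), 29--80; arXiv:math/9806117.

\end{thebibliography}

\end{document}
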